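\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of agglomeration]{A short proof of agglomeration in preferential attachment graphs with edge-steps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the preferential attachment graph that, at each step, receives a new vertex with probability $p$ and otherwise a new edge between old vertices. Alves, Ribeiro and Sanchis determined its \textit{global clustering coefficient} and its \textit{clique number} at time $t$ up to factors $t^{o(1)}$. We derive both theorems from one elementary moment bound for the degrees. The proof is self-contained and uses no exponential concentration inequality. It also removes the factor $t^{o(1)}$ from the estimate for the clustering coefficient.
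\end{abstract}

\maketitle

\section{Introduction}

Many real networks have both heavy-tailed degrees and a large number of triangles. The preferential attachment model of A.-L. Barab\'asi and R. Albert \cite{BA99} reproduces the first feature but not the second \cite{BR03}. The picture changes when old vertices may be joined to each other, as in the model of C. Cooper and A. Frieze \cite{CF03}. For a basic instance of that model, C. Alves, R. Ribeiro and R. Sanchis \cite{ARS19} found the exponents of the clustering coefficient and of the clique number. The purpose of this paper is to give a simpler proof of their results.

\subsection{The model with edge-steps}
Fix $p\in(0,1)$ and let $G_1$ be a single vertex with a loop. The multigraph $G_t$ has $t$ edges. To \textit{sample} a vertex of $G_t$ means to pick $v$ with probability $d_t(v)/(2t)$, where $d_t(v)$ is the degree of $v$ and loops count twice. Step $t+1$ turns $G_t$ into $G_{t+1}$, and its type is chosen independently of the past:
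\begin{itemize}
\item \textit{Vertex-step} (probability $p$): sample a vertex of $G_t$ and join it to a new vertex.
\item \textit{Edge-step} (probability $1-p$): sample two vertices of $G_t$ independently and join them, even if this creates a loop or a multiple edge.
\end{itemize}
We write $\F_t=\sigma(G_1,\dots,G_t)$, and \textit{w.h.p.} means with probability $1-o(1)$ as $t\to\infty$. The values $p=0$ and $p=1$ are degenerate, since no triangle ever appears. Three exponents will be used throughout:
\[
c:=1-\frac p2\in\Big(\frac12,1\Big),\qquad
\alpha:=\frac{1-p}{2-p},\qquad
\gamma:=2c-3\alpha=2-p-\frac{3(1-p)}{2-p}>0.
\]

\subsection{Clustering coefficient}
Let $\mathcal T(G)$ and $\mathcal C(G)$ be the numbers of triangles and of \textit{cherries} (paths of length two) in $G$, ignoring loops and multiplicities. The global clustering coefficient is
\[
\tau(G):=3\,\mathcal T(G)/\mathcal C(G).
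\]
Our proof is unchanged if cherries are counted with multiplicity.

B. Bollob\'as and O. Riordan \cite{BR03} showed that, in the Barab\'asi--Albert model with at least two edges per new vertex, the mean of $\tau$ has order $(\log t)^2/t$. For the present model, Theorem 1 of \cite{ARS19} says that, for each $\varepsilon\in(0,1)$, w.h.p.\ $\tau(G_t)$ lies between constant multiples of $t^{-\gamma(1+\varepsilon)}$ and $t^{-\gamma(1-\varepsilon)}$. An analogue in which $p$ decreases to zero with time is proved in \cite{ARS24}. The theorem of \cite{ARS19} is the case $L=t^{\varepsilon\gamma}$ of the following statement.

\begin{theorem}[Global clustering coefficient]\label{thm:clustering}
For every $p\in(0,1)$ and every function $L=L(t)\to\infty$,
\[
\Pd\left(\frac{1}{L\,t^{\gamma}}\le\tau(G_t)\le\frac{L}{t^{\gamma}}\right)=1-o(1).
\]
\end{theorem}

\subsection{Clique number}
Let $\omega(G)$ be the largest number of pairwise adjacent vertices in $G$. Theorem 2 of \cite{ARS19} says that $t^{(1-\varepsilon)\alpha}\le\omega(G_t)\le t^\alpha\log^3t$ w.h.p. The lower bound comes from \cite{ARS17}, and C. De Ambroggio and U. De Ambroggio \cite{DD26} recently improved it to the one stated below. Our argument recovers their bound and sharpens the upper one. Taking $L=\log t$ gives the theorem of \cite{ARS19}.

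\begin{theorem}[Clique number]\label{thm:clique}
For every $p\in(0,1)$ and every function $L=L(t)\to\infty$,
\[
\Pd\left(\frac{t^\alpha}{L\,(\log t)^{1/(2-p)}}\le\omega(G_t)\le L\,t^\alpha\right)=1-o(1).
\]
\end{theorem}

\subsection{Comparison with earlier proofs}
The proof in \cite{ARS19} has three technical parts. Lower bounds for degrees and cliques are imported from \cite{ARS17}. There, as in \cite{DD26}, they are obtained by comparing the hitting times of the degrees with sums of exponential variables, with errors controlled by Azuma's inequality. Upper bounds for degrees come from Freedman's inequality for a stopped martingale. Finally, triangles are counted through auxiliary randomized edge variables, with separate estimates according to the types of the steps that created the three edges.

Here the first two parts are replaced by a single computation (Lemma \ref{lem:moments}), which bounds the positive moments of a degree and also its moment of order $-1$. The third is replaced by an induction on the number of edges (Lemma \ref{lem:subgraph}), which needs no classification of triangles.

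Several ideas are borrowed. Rising factorials are a standard tool for urns and preferential attachment trees; see T. M\'ori \cite{M05} and \cite[Chapter 8]{H17}, where negative orders also appear. Lemma \ref{lem:subgraph} is an analogue of a bound of Bollob\'as and Riordan \cite{BR04} for the model without edge-steps. Grouping vertices into blocks, and joining vertices of high degree during the second half of the process, are ideas from \cite{ARS17}. Markov's inequality is used in \cite{DD26} to retain a positive fraction of the old vertices. From \cite{ARS19} we keep the reduction of cherries to degrees, the successive conditioning at the times when edges appear, and the use of triangles to bound $\omega$.

\subsection{Organization}
Section \ref{sec:degree} contains the degree estimates. Cherries are counted in Section \ref{sec:cherries} and triangles in Section \ref{sec:triangles}. Both theorems are deduced in Section \ref{sec:main}.

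The letter $C$ denotes a constant that may change from line to line. It depends only on $p$, and on $a$ or $|H|$ where these occur. The theorems become stronger when $L$ decreases, so we assume that $1\le L\le\log t$, and that $t$ is large whenever $L$ appears. We abbreviate
\[
h:=\lfloor t/2\rfloor,\qquad n:=t^\alpha,\qquad\text{so that}\qquad n^{2c}=t^{1-p}=t^{2c-1}.
\]

\section{Bounds for the degree}\label{sec:degree}

In this section we estimate the moments of the degrees and deduce that many vertices have high degree. We label each vertex by its \textit{time of birth}, and put $d_t(i)=0$ if $G_t$ has no vertex labelled $i$. For a set $A$ of vertices, $d_t(A)$ is the sum of their degrees.

\subsection{Moments of the degree}
Between times $s$ and $t$ a degree typically grows by a factor of order $(t/s)^c$. The next lemma controls this growth from both sides.

\begin{lemma}[Moment bound]\label{lem:moments}
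Let $a\in\{-1,1,2,3,\dots\}$. Fix the history up to time $s$ and a nonempty set $A$ of vertices of $G_s$, with $|A|\ge2$ if $a=-1$. Then, for all $t\ge s$,
\[
\Ed\big[d_t(A)^a\,\big|\,\F_s\big]\le C\,(t/s)^{ac}\,d_s(A)^a .
\]
\end{lemma}

\begin{proof}
If $a\ge1$, let $f(x)=x(x+1)\cdots(x+a-1)$ for $x\ge1$. If $a=-1$, let $f(x)=1/(x-1)$ for $x\ge2$. In both cases $x^a\le f(x)\le Cx^a$ and $f(x+1)=(1+a/x)f(x)$. The last identity gives, for $\xi\in\{0,1,2\}$,
\[
f(x+\xi)=f(x)\left(1+\frac{a\xi}{x}+\frac{a(a-1)}{x(x+1)}\one\{\xi=2\}\right).
\]
For $u\ge s$, take $x=d_u(A)$ and $\xi=d_{u+1}(A)-x$. A sampled vertex lies in $A$ with probability $x/(2u)$, so
\[
\Ed[\xi\mid\F_u]=(2-p)\frac{x}{2u}=\frac{cx}{u},\qquad
\Pd(\xi=2\mid\F_u)=(1-p)\frac{x^2}{4u^2}.
\]
Since $0\le a(a-1)\le2a^2$, it follows that
\[
\Ed\big[f(d_{u+1}(A))\,\big|\,\F_u\big]\le f(d_u(A))\exp\left(\frac{ac}{u}+\frac{a^2}{u^2}\right).
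\]
Iterate this for $s\le u<t$, and use $\big|\sum_{u=s}^{t-1}u^{-1}-\log(t/s)\big|\le1$ and $\sum_u u^{-2}\le2$.
\end{proof}

\subsection{Lower bound for the degree}
We now apply the case $a=-1$ to pairs of old vertices.

\begin{lemma}[Vertices of high degree]\label{lem:hubs}
For all integers $m,t\ge1$ and all real $r\ge1$,
\[
\Pd(G_t\text{ has fewer than $m$ vertices of degree at least $r$})\le C\,r\,(m/t)^c .
\]
\end{lemma}

\begin{proof}
Call this event $B$. Let $S$ be the first time at which there are $4m$ vertices, so that $\Ed S=1+(4m-1)/p\le4m/p$. Split these vertices into $2m$ pairs, in order of birth. On $\{S=s\}$ with $s\le t$, Markov's inequality and Lemma \ref{lem:moments} give, for each pair $A$,
\[
\Pd\big(d_t(A)<2r\,\big|\,\F_s\big)\le2r\,\Ed\big[d_t(A)^{-1}\,\big|\,\F_s\big]\le Cr(s/t)^c .
\]
If $B$ occurs, then more than half of the pairs have $d_t(A)<2r$. By Markov's inequality again, $\Pd(B\mid S)\le Cr(S/t)^c$ when $S\le t$. When $S>t$ this bound is trivial, as we may take $C\ge1$. Finally, $\Ed S^c\le(4m/p)^c$ by Jensen's inequality.
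\end{proof}

\section{The number of cherries}\label{sec:cherries}

Here we estimate the denominator of $\tau(G_t)$. A single vertex of high degree already accounts for its order of magnitude.

\begin{proposition}[Number of cherries]\label{prop:cherries}
W.h.p., $t^{2c}/L^3\le\mathcal C(G_t)\le L\,t^{2c}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:moments} with $a=2$ to each vertex from its time of birth. As $2c>1$,
\[
\Ed\,\mathcal C(G_t)\le\sum_{i\le t}\Ed\big[d_t(i)^2\big]\le C\sum_{i\le t}(t/i)^{2c}\le Ct^{2c},
\]
and Markov's inequality gives the upper bound.

For the lower bound, let $r=t^c/L$. By Lemma \ref{lem:hubs} with $m=1$, the graph $G_h$ has a vertex $v$ of degree at least $r$ with probability at least $1-C/L$. Condition on such a history and fix $v$. Each of the next $t-h\ge t/2$ steps attaches a new vertex to $v$ with conditional probability at least $pr/(2t)$, whatever has happened before. The number of distinct neighbors of $v$ in $G_t$ therefore dominates a binomial variable with mean at least $pr/4\to\infty$. By Chebyshev's inequality it is at least $pr/8$ w.h.p. Any two of these neighbors form a cherry with $v$, which gives at least $t^{2c}/L^3$ cherries for large $t$.
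\end{proof}

\section{The number of triangles}\label{sec:triangles}

This section deals with the numerator of $\tau(G_t)$. We prove the two halves of the following proposition in turn.

\begin{proposition}[Number of triangles]\label{prop:triangles}
W.h.p., $n^3/L^4\le\mathcal T(G_t)\le L\,n^3$.
\end{proposition}

\subsection{Lower bound for the number of triangles}
Two vertices whose degrees at time $h$ are well above $\sqrt t$ are likely to be adjacent at time $t$. Lemma \ref{lem:hubs} supplies many such vertices.

\begin{lemma}[A dense set of vertices]\label{lem:dense}
Let $m\ge1$ and $t\ge2$ be integers, and let $y\ge1$. With probability at least $1-C\sqrt y\,(m/n)^c$, the graph $G_h$ has $m$ vertices such that any two of them, $v$ and $v'$, satisfy
\[
\Pd(v\text{ and }v'\text{ are not adjacent in }G_t\mid\F_h)\le\exp(-y).
\]
\end{lemma}

\begin{proof}
Let $r=2\sqrt{ty/(1-p)}$. By Lemma \ref{lem:hubs}, $G_h$ has $m$ vertices of degree at least $r$, except with probability at most $Cr(m/h)^c\le C\sqrt y\,(m/n)^c$. Each of the next $t-h\ge t/2$ steps joins two given such vertices with conditional probability at least $2(1-p)(r/(2t))^2=2y/t$. The probability that none does so is at most $(1-2y/t)^{t/2}\le\exp(-y)$.
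\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:triangles}]
Use Lemma \ref{lem:dense} with $m=\lceil n/L\rceil$ and $y=L$. The exceptional probability is at most $CL^{1/2-c}\to0$. Given $\F_h$, each triple of the $m$ vertices fails to be a triangle with probability at most $3\exp(-L)\to0$. By Markov's inequality, w.h.p.\ at most half of the triples fail, and then $\mathcal T(G_t)\ge\frac12\binom m3\ge n^3/L^4$.
\end{proof}

\subsection{Upper bound for the number of triangles}
Although the edges of $G_t$ are dependent, the probability that several given edges are present has an upper bound of product form.

\begin{lemma}[Probability of a subgraph]\label{lem:subgraph}
For a pair $e=\{i,j\}$ with $1\le i<j\le t$, let $\lambda_e:=(n^2/(ij))^c$. For every nonempty set $H$ of such pairs,
\[
\Pd(\text{every pair in $H$ is an edge of $G_t$})\le C\prod_{e\in H}\lambda_e ,
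\]
where $C$ depends only on $p$ and $|H|$.
\end{lemma}

\begin{proof}
Normalize the degrees by setting
\[
X_u(i):=\begin{cases}1,&u<i,\\ (i/u)^c\,d_u(i),&u\ge i,\end{cases}
\]
and let $Y_u$ be the maximum of $X_u(i)$ over the endpoints $i$ of the pairs in $H$. Then $Y_1\le2$ and, for $s\le u$ and integers $1\le a\le2|H|$,
\begin{equation}\label{eq:Y}
Y_{u+1}\le3Y_u,\qquad \Ed[Y_u^a\mid\F_s]\le CY_s^a .
\end{equation}
It is enough to check these two bounds for each $X(i)$. The first holds because a vertex $i\ge2$ is born with degree $1$, and a positive degree at most triples in one step. The second is trivial if $u<i$. Otherwise it is Lemma \ref{lem:moments} applied from time $\max(s,i)$, together with $X_i(i)\le1=X_s(i)$ when $s<i$. (If no vertex is born at time $i$, then $X_u(i)=0$ for all $u\ge i$.)

Let $g_u$ be the edge added at step $u$, and let $e=\{i,j\}\in H$ with $i<j$. The probability $\Pd(g_{u+1}=e\mid\F_u)$ vanishes for $u<j-1$, and otherwise equals
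\begin{align*}
p\,\frac{d_u(i)}{2u}&\le\frac{j^{1-p}}{(ij)^c}\,X_u(i)X_u(j)&&\text{if }u=j-1,\\
(1-p)\,\frac{d_u(i)d_u(j)}{2u^2}&\le\frac{u^{-p}}{(ij)^c}\,X_u(i)X_u(j)&&\text{if }u\ge j.
\end{align*}
Since $j^{1-p}+\sum_{u<t}u^{-p}\le Ct^{1-p}=Cn^{2c}$, we have found deterministic numbers $q_u(e)\ge0$ with
\begin{equation}\label{eq:q}
\Pd(g_{u+1}=e\mid\F_u)\le q_u(e)\,Y_u^2,\qquad\sum_{u<t}q_u(e)\le C\lambda_e .
\end{equation}

For $K\subseteq H$ and $1\le s\le t$, let $P_s(K)$ be the conditional probability, given $\F_s$, that every pair in $K$ occurs among $g_{s+1},\dots,g_t$. Write $\lambda(K)=\prod_{e\in K}\lambda_e$. We show by induction on $|K|$ that
\begin{equation}\label{eq:induction}
P_s(K)\le C\,\lambda(K)\,Y_s^{2|K|}\qquad\text{for all }s\le t.
\end{equation}
This is trivial for $K=\emptyset$, with the convention $0^0=1$. For $K\ne\emptyset$, consider the first step $u+1>s$ that creates a pair $e\in K$. The other pairs must be created later, so
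\begin{align*}
P_s(K)&\le\sum_{e\in K}\sum_{u=s}^{t-1}\Ed\big[\one\{g_{u+1}=e\}\,P_{u+1}(K\setminus\{e\})\,\big|\,\F_s\big]\\
&\le C\sum_{e\in K}\lambda(K\setminus\{e\})\sum_{u=s}^{t-1}q_u(e)\,\Ed\big[Y_u^{2|K|}\,\big|\,\F_s\big]
\;\le\;C\,\lambda(K)\,Y_s^{2|K|}.
\end{align*}
The second inequality uses the induction hypothesis and the first halves of \eqref{eq:Y} and \eqref{eq:q}. The third uses their second halves. The lemma follows from \eqref{eq:induction} with $s=1$ and $K=H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:triangles}]
Since $c<1<2c$, we can fix $b\in(c,1)$ so close to $1$ that $2b+2c-2>1$. Let $i<j<k\le t$ and $z=n^2/(ij)$. Apply Lemma \ref{lem:subgraph} once to the two pairs containing $k$, and once to all three pairs. As $c<b<2c$, this gives
\[
\Pd(i,j,k\text{ form a triangle in }G_t)\le C\,(n/k)^{2c}\min(z^c,z^{2c})\le C\,(n/k)^{2c}z^b .
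\]
There are at most $n^3$ triples with $k\le n$. For the others we use $\sum_{i<k}i^{-b}\le Ck^{1-b}$, and obtain
\[
\Ed\,\mathcal T(G_t)\le n^3+C\sum_{k>n}\Big(\frac nk\Big)^{2c}n^{2b}k^{2-2b}
=n^3+Cn^2\sum_{k>n}\Big(\frac nk\Big)^{2b+2c-2}\le Cn^3 .
\]
Markov's inequality completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:main}

It remains to combine the estimates of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:clustering}]
We have $n^3/t^{2c}=t^{-\gamma}$. By Propositions \ref{prop:cherries} and \ref{prop:triangles}, w.h.p.
\[
L^{-5}\,t^{-\gamma}\le\frac{3\,\mathcal T(G_t)}{\mathcal C(G_t)}\le3L^4\,t^{-\gamma}\le L^5\,t^{-\gamma}.
\]
Applying this with $L^{1/5}$ in place of $L$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
By Proposition \ref{prop:triangles}, w.h.p.\ $\binom{\omega(G_t)}{3}\le\mathcal T(G_t)\le Ln^3$, and then $\omega(G_t)\le2+(6L)^{1/3}n\le Ln$.

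For the lower bound, use Lemma \ref{lem:dense} with $y=\log t$ and $m=\lceil n/(L(\log t)^{1/(2c)})\rceil$, recalling that $2c=2-p$. By a union bound over pairs, $G_t$ has a clique on $m$ vertices except with probability at most $CL^{-c}+m^2/t$. This tends to zero because $\alpha<1/2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ARS17}
C. Alves, R. Ribeiro and R. Sanchis, \emph{Large communities in a scale-free network}, J. Stat. Phys. \textbf{166} (2017), 137--149.

\bibitem{ARS19}
C. Alves, R. Ribeiro and R. Sanchis, \emph{Agglomeration in a preferential attachment random graph with edge-steps}, arXiv:1901.02486 (2019). Published as \emph{Clustering in preferential attachment random graphs with edge-step}, J. Appl. Probab. \textbf{58} (2021), 890--908. References in the text are to the arXiv version.

\bibitem{ARS24}
C. Alves, R. Ribeiro and R. Sanchis, \emph{Clustering and cliques in preferential attachment random graphs with edge insertion}, J. Stat. Phys. \textbf{191} (2024), article 73.

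\bibitem{BA99}
A.-L. Barab\'asi and R. Albert, \emph{Emergence of scaling in random networks}, Science \textbf{286} (1999), 509--512.

\bibitem{BR03}
B. Bollob\'as and O. Riordan, \emph{Mathematical results on scale-free random graphs}, in Handbook of Graphs and Networks, Wiley-VCH, 2003, 1--34.

\bibitem{BR04}
B. Bollob\'as and O. Riordan, \emph{The diameter of a scale-free random graph}, Combinatorica \textbf{24} (2004), 5--34.

\bibitem{CF03}
C. Cooper and A. Frieze, \emph{A general model of web graphs}, Random Structures Algorithms \textbf{22} (2003), 311--335.

\bibitem{DD26}
C. De Ambroggio and U. De Ambroggio, \emph{Very large cliques in a scale-free random graph}, arXiv:2606.18722 (2026).

\bibitem{H17}
R. van der Hofstad, \emph{Random Graphs and Complex Networks, Volume 1}, Cambridge University Press, 2017.

\bibitem{M05}
T. F. M\'ori, \emph{The maximum degree of the Barab\'asi--Albert random tree}, Combin. Probab. Comput. \textbf{14} (2005), 339--348.

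\end{thebibliography}

\end{document}
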